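\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\JG}{\mathfrak{J}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
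\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\PP}{\boldsymbol{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{POINTS OF BOUNDED HEIGHT\\ ON SMOOTH HYPERSURFACES\\ OF TORIC VARIETIES\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, under weaker hypotheses, of Mignot's theorem on the
Batyrev--Manin conjecture for hypersurfaces of toric varieties with simplicial
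effective cone. The proof rests on one Weyl inequality that holds in boxes of
every shape. It uses neither the geometry of numbers nor the hyperbola method.
The leading constant is identified with Peyre's.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complete split toric variety over $\QQ$, of dimension $n$ and
Picard rank $r\ge2$. Put $N=n+r$. Let $v_1,\dots,v_N$ generate the rays of its
fan $\Delta$, and let $D_1,\dots,D_N$ be the corresponding divisors. Throughout,
$[D_{n+1}],\dots,[D_{n+r}]$ is assumed to be a basis of $\Pic(X)$ which generates
the effective cone. In this basis
\[
[D_i]=\ba_i=(a_{i,1},\dots,a_{i,r})\in\NN^r\setminus\{0\},\qquad
[-K_X]=\nn=\ba_1+\dots+\ba_N,
\]
where $\NN=\{0,1,2,\dots\}$. Let $Y\subset X$ be a smooth hypersurface of class
$\dd\in\NN^r\setminus\{0\}$, such that all coordinates of $\mm=\nn-\dd$ are
positive, and put $d=d_1+\dots+d_r$. We take $Y$ distinct from
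$D_{n+1},\dots,D_{n+r}$ (see Remark~\ref{rem:compare}). Salberger's height $H$
for the class $\mm$ restricts to an anticanonical height on $Y$. For an open
subset $V$ of $X$, we study
\[
\mathcal N_V(B)=\Card\{P\in (Y\cap V)(\QQ)\mid H(P)\le B\}.
\]

A \emph{primitive collection} is a minimal set $\Pi$ of indices such that the
$v_i$, $i\in\Pi$, lie in no common cone of $\Delta$. Removing from $\Af^N$ the
subspaces $\{x_i=0\text{ for }i\in\Pi\}$ leaves an open set $X_0$, and there is a
torsor $\pi:X_0\to X$ for the action of $\Gm^r$ given by
\[
\xxi.\xx=(\xxi^{\ba_i}x_i)_{1\le i\le N},\qquad
\xxi^{\ba}=\xi_1^{a_1}\cdots\xi_r^{a_r}.
\]
The preimage $Y_0=\pi^{-1}(Y)$ has an equation $F\in\ZZ[\xx]$ with
$F(\xxi.\xx)=\xxi^{\dd}F(\xx)$.

For $k\ge1$ put $J(j,k)=\{i\mid a_{i,j}=k\}$. Given a non-empty set
$M\subset\{1,\dots,r\}$, write $F=\sum_{\bt}F_{M,\bt}$, where
$\bt=(t_{j,k})_{j\in M,\,k\ge1}$ and $F_{M,\bt}$ is homogeneous of degree
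$t_{j,k}$ in the variables indexed by $J(j,k)$. Put
\[
V^*_{M,\bt,(j,k)}=\Big\{\xx\in\CC^N\;\Big|\;
\frac{\partial F_{M,\bt}}{\partial x_i}(\xx)=0\text{ for all }i\in J(j,k)\Big\},
\]
\[
\rho(F)=\min_{M}\ \min_{j\in M,\ d_j>0}\ \max_{\bt,\,k}\ \codim V^*_{M,\bt,(j,k)} .
\]
The empty set has codimension $+\infty$. Our result is the following.

\begin{thm}\label{thm:main}
Suppose that every primitive collection has at least $5$ elements and that
\[
\rho(F)\ge r\,2^{d+1}(d+2)^2 .
\]
Then there is a $\Gm^r$-stable open set $U\subset X_0$ such that $V=\pi(U)$ meets
$Y$ in a dense open set and, for $B\ge3$,
\[
\mathcal N_V(B)=CB(\log B)^{r-1}+O\big(B(\log B)^{r-2}\big),
\]
where $C$ is Peyre's constant.
\end{thm}

\begin{rem}\label{rem:compare}
This contains Mignot's theorem \cite[Th\'eor\`eme 1.1]{M2}. He asks that
primitive collections have at least $6$ elements, that a power of
$\omega_Y^{-1}$ be globally generated, and that
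\[
n(F):=\min_M\max_{\bt}\min_{(j,k)}\codim V^*_{M,\bt,(j,k)}
\ \ge\ r(6\cdot2^d+4)\,d\prod_{j=1}^r(3+10d_j).
\]
The inner minimum runs over all $j\in M$ and $1\le k\le d_j$ in his statement,
and over the pairs with $t_{j,k}\ne0$ in his proof. With either reading
$\rho(F)\ge n(F)$. Indeed, $F_{M,\bt}\ne0$ implies $\sum_k kt_{j,k}=d_j$, so each
$j\in M$ with $d_j>0$ has some $t_{j,k}\ne0$. His bound exceeds ours, since
$\prod_j(3+10d_j)\ge3+10d$.

The inner minimum is over a non-empty set for every $M$ only if all $d_j\ge1$,
and then $Y\ne D_{n+j}$ automatically. In any case $D_{n+j}$ is itself a toric
variety, for which see \cite{dlB}.
\end{rem}

Mignot's proof, the only one in this generality that we know of, extends
Schindler's method for biprojective spaces \cite{S1,S2} and his own work on rank
two \cite{M1}. He first treats boxes with comparable sides, through three nested
inductions in the geometry of numbers. He then applies the circle method to the
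fibres over each set of small variables, and matches the resulting main terms by
a further induction. He concludes with an extension of the hyperbola method of
Blomer and Br\"udern \cite{BB} and a M\"obius inversion. Pieropan and Schindler
\cite{PS} allow non-simplicial effective cones, for equations of a more special
shape. In the proof below, the division into small and large variables is made
inside the exponential sum and depends on the frequency. Thus all boxes are
treated at once, and no asymptotic formula on a fibre is needed. No lemma of
\cite{M2} is used.

Section~2 recalls the height and defines $U$. The idea of discarding the fibres
with a large singular locus comes from \cite{S2,M2}. Section~3 proves the Weyl
inequality. As in \cite{M2}, we isolate one component $F_{M,\bt}$ by
differencing (see also \cite{FY,Mi}) and finish with Birch's restriction to the
diagonal \cite{Bi}. However, we shift each variable by a \emph{product} of new
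variables, so that a single multilinear form appears. The substitution
$x_i\mapsto x_iy_i$ was used for another purpose by Yamagishi \cite{Ya}. We also
dilate the shifts, which multiplies the frequency by an integer, as in the
$q$-analogue of van der Corput's method and in the work of Diao and Wurzinger
\cite{DW}. Choosing the right power of $2$ as multiplier replaces Davenport's
shrinking lemma (for an elementary proof of which see \cite{Be}). Section~4 is a
routine application of the circle method. In Section~5 we impose coprimality by
separating small and large primes, in the manner of Ekedahl \cite{Ek}, and we
sum over the heights directly. Deducing Manin's conjecture from a count in which
all the heights are prescribed follows Peyre's point of view \cite{Pe2}; see
also \cite{Bo}. Section~6 identifies the constant.

\section{Preliminaries}

\subsection{Notation and first properties}

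We write $e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to $\ZZ$.
The projection of $\xx$ to the coordinates in a set $I$ is $\xx_I$. Implied
constants depend only on $X$ and $F$. We put
\[
\lambda=2^d(d+2)^2,
\]
so that our hypothesis reads $\rho(F)\ge2r\lambda$.

\begin{lemma}\label{lem:count}
Let $Z\subset\CC^m$, with $m=O(1)$, have codimension at least $k$ and be defined
by polynomials of degree $O(1)$. A box $\mathcal B\subset\RR^m$ with all sides at
least $R\ge1$ contains $O(R^{-k}\Vol\mathcal B)$ integer points of $Z$.
\end{lemma}

\begin{proof}
Cover $\mathcal B$ by $O(R^{-m}\Vol\mathcal B)$ cubes of side $R$. Each contains
$O(R^{\dim Z})$ integer points of $Z$. This well-known bound follows by
induction on the dimension: slice each component along a coordinate which is not
constant on it, and control the degrees by B\'ezout's theorem.
\end{proof}

\subsection{Heights}\label{sec:heights}

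We recall Salberger's construction \cite[\S\S8--11]{Sa}. A vector $\xx\in\ZZ^N$
is \emph{primitive} if it lies in $X_0(\ZZ)$, that is, if no prime divides all
the $x_i$, $i\in\Pi$, for any primitive collection $\Pi$. Each point of $X(\QQ)$
has exactly $2^r$ primitive lifts.

For a maximal cone $\sigma$, the $\ba_i$ with $v_i\notin\sigma$ form a basis of
$\ZZ^r$. The space $A_\sigma=\{x_i=1\text{ for }v_i\notin\sigma\}$ is identified
by $\pi$ with the affine chart of $\sigma$, and $(\xxi,\uu)\mapsto\xxi.\uu$
trivialises the torsor over this chart. For a place $\nu$ of $\QQ$, let
$C_{\sigma,\nu}$ be the closed unit polydisc of $A_\sigma(\QQ_\nu)$. These
polydiscs cover $X(\QQ_\nu)$. If $\xx=\xxi.\uu$ with $\uu\in C_{\sigma,\nu}$, the
vector
\[
\HH_\nu(\xx)=(|\xi_1|_\nu,\dots,|\xi_r|_\nu)
\]
does not depend on $\sigma$. A local section of class $\bb$ is a function $G$ of
degree $\bb$ on the torsor, and its norm is $|G(\xx)|_\nu/\HH_\nu(\xx)^{\bb}$.
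The height $H$ is defined by these norms for $\bb=\mm$. We have
$\HH_p(\xx)=(1,\dots,1)$ exactly when $\xx\in X_0(\ZZ_p)$. Writing
$\HH=\HH_\infty$, we therefore have
\begin{equation}\label{eq:height}
H(\pi(\xx))=\HH(\xx)^{\mm}\qquad\text{for primitive }\xx .
\end{equation}
By construction,
\begin{equation}\label{eq:multi}
|x_i|\le\HH(\xx)^{\ba_i},\qquad
\log\HH(\xxi.\xx)=\log\xxi+\log\HH(\xx)\quad(\xxi\in\RR_{>0}^r),
\end{equation}
logarithms being taken coordinatewise. The map $\log\HH:X_0(\RR)\to\RR^r$ is
proper, since the polydiscs are compact. It is locally Lipschitz, since on each
of the finitely many closed sets $\pi^{-1}(C_{\sigma,\infty})$ it agrees with a
function that is smooth on a neighbourhood of that set. We fix $c\ge1$ such that
\[
\mathcal K_0=\{\xx\in X_0(\RR)\mid\log\HH(\xx)\in[-1,2]^r\}\subset[-c,c]^N .
\]

\subsection{The open set $U$}

We first set aside an easy case. Suppose that a monomial of $F$ is a single
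variable $x_{i_0}$; we call this the \emph{linear case}. Then $\ba_{i_0}=\dd$, so
$x_{i_0}$ occurs in no other monomial. We may assume $i_0\le n$. Indeed, if
$i_0=n+j$, then $F$ is a linear form in variables of weight $\ba_{n+j}$, and it
involves a second one because $Y\ne D_{n+j}$. In the linear case we put
$U_0=\Af^N$.

Otherwise we put $i_0=0$, so that the condition $i\ne i_0$ is void. For each $M$
and each $j\in M$ with $d_j>0$, fix $\bt$ and $k$ attaining the maximum in the
definition of $\rho(F)$. Necessarily $F_{M,\bt}\ne0$ and $t_{j,k}\ge1$. Put
\[
W_{M,j}=\Big\{\xx\;\Big|\;x_i\frac{\partial F_{M,\bt}}{\partial x_i}(\xx)=0
\text{ for all }i\in J(j,k)\Big\},\qquad W=\bigcup_{M,j}W_{M,j}.
\]
These closed sets are stable under $\Gm^r$ and defined over $\QQ$. Let
\[
I_M=\{i\mid a_{i,j}=0\text{ for all }j\in M\}.
\]
For $Z\subset\CC^N$ and $\yy\in\CC^{I_M}$, we write $Z_{\yy}$ for the fibre of
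$Z$ over $\yy$, viewed in the affine space of the remaining coordinates. Define
\begin{equation}\label{eq:U0}
U_0=\{\xx\mid\codim W_{\xx_{I_M}}\ge\lambda\Card M\text{ for every non-empty }M\}.
\end{equation}

\begin{lemma}\label{lem:open}
The set $U_0$ is open, stable under $\Gm^r$ and defined over $\QQ$, and its
complement has codimension at least $\lambda$. If $\yy\in\CC^{I_M}$ and
$(U_0)_{\yy}\ne\emptyset$, then $W_{\yy}$ and the complement of $(U_0)_{\yy}$ both
have codimension at least $\lambda$.
\end{lemma}

\begin{proof}
The subgroup $\{\xi_j=\xi\ (j\in M),\ \xi_j=1\ (j\notin M)\}$ fixes the
coordinates in $I_M$ and acts on the others with positive weights. Hence every
component of $W_{\yy}$ contains the origin, and $\dim W_{\yy}$ is the local
dimension of the fibre at $(\yy,0)$. This is upper semicontinuous by Chevalley's
theorem \cite[13.1.3]{EGA}, so $U_0$ is open. It inherits its stability and its
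field of definition from $W$.

Next we show that $\codim W\ge r\lambda$. A component $Z$ of $W_{M,j}$ is stable
under $\Gm^r$, so it contains $0$. At most $\codim Z$ coordinates vanish
identically on $Z$, and $\partial F_{M,\bt}/\partial x_i$ vanishes on $Z$ for all
the other $i\in J(j,k)$. Imposing the missing equations
$\partial F_{M,\bt}/\partial x_i=0$ gives a subset of $V^*_{M,\bt,(j,k)}$. It
still contains $0$, as $F$ has no linear term, so its codimension is at most
$2\codim Z$. Thus $2\codim Z\ge\rho(F)\ge2r\lambda$.

Now suppose that $\yy\in\CC^{I_M}$ satisfies those conditions in \eqref{eq:U0}
which are indexed by sets containing $M$. This holds if
$(U_0)_{\yy}\ne\emptyset$. It also holds if $M=\{1,\dots,r\}$, when
$I_M=\emptyset$, by the previous paragraph. Then $\codim W_{\yy}\ge\lambda$. Let
$M'\not\supset M$, put $M''=M\cup M'$, and let $\yy''$ be the projection of $\yy$
to $I_{M''}=I_M\cap I_{M'}$. Over $\yy$, the condition indexed by $M'$ fails on
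the cylinder with base
\[
Z=\{\zz\in\CC^{I_{M'}\setminus I_M}\mid\codim W_{(\yy'',\zz)}<\lambda\Card M'\}.
\]
If $Z\ne\emptyset$, counting the dimension of the part of $W_{\yy''}$ above $Z$
gives
\[
\lambda\Card M''\le\codim W_{\yy''}<\codim Z+\lambda\Card M'.
\]
So $\codim Z>\lambda$. This proves both assertions on complements.
\end{proof}

In both cases, the open set of Theorem~\ref{thm:main} is
\begin{equation}\label{eq:U}
U=\{\xx\in X_0\cap U_0\mid x_i\ne0\text{ for all }i\ne i_0\}.
\end{equation}

\section{First step}

Fix $\PP=(P_1,\dots,P_r)\in[1,\infty)^r$, with no restriction on the relative
sizes of the $P_j$. Put
\[
T_i=\PP^{\ba_i},\qquad P_{\min}=\min_jP_j,\qquad P_*=\max_{j\,:\,d_j>0}P_j .
\]
Thus $T_i\ge P_{\min}$, $\prod_iT_i=\PP^{\nn}$ and $P_*\le\PP^{\dd}\le P_*^d$.

\begin{Def}
Let $R\ge1$. A pair $(f,w)$ is \emph{$R$-admissible} if $f:\ZZ^N\to[0,1]$ is
periodic modulo a positive integer $g\le R$, and $w:\RR^N\to[0,1]$ is a smooth
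function supported in $[-2c,2c]^N$ whose partial derivatives of each order
$k\le\lambda$ are bounded by $R^k$.
\end{Def}

For such a pair put $\psi(\xx)=f(\xx)\,w(\PP^{-1}.\xx)$. Let $E$ be a set of at
most three indices, all different from $i_0$, and let $\bb\in\ZZ^E$. The main
case is $E=\emptyset$; the others serve for the coprimality conditions. Put
\[
S(\alpha)=\sum_{\xx\in U_0\cap\ZZ^N,\ \xx_E=\bb}\psi(\xx)\,e(\alpha F(\xx)),
\qquad T=\prod_{i\notin E}T_i,
\]
so that $S(\alpha)\ll T$. Let $\MM(Q)$ be the set of $\alpha\in\RR/\ZZ$ within
$Q\PP^{-\dd}$ of a fraction of denominator at most $Q$. Its measure is
$O(Q^3\PP^{-\dd})$. This section is devoted to the following estimate.

\begin{prop}\label{prop:weyl}
Let $\kappa=2d^2+8d+5$. If $(f,w)$ is $R$-admissible, $R^{2d+5}\le P_*$ and
$\alpha\notin\MM(R^{d+3})$, then $S(\alpha)\ll TR^{-\kappa}$.
\end{prop}

\subsection{Preliminaries}

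\begin{lemma}\label{lem:linear}
Let $\varphi:\RR\to\CC$ be smooth and supported in an interval of length $O(A)$,
where $A\ge1$. If $\varphi^{(\lambda)}\ll\eta^{\lambda}$ and $\theta\notin\ZZ$,
then $\sum_{v\in\ZZ}\varphi(v)e(\theta v)\ll A(\eta/\|\theta\|)^{\lambda}$.
\end{lemma}

\begin{proof}
Multiplying the sum by $(1-e(\theta))^{\lambda}$ replaces $\varphi$ by its
$\lambda$-th difference.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\Lambda\ge1$ be a power of $2$. Suppose that for each
$L\in\{1,2,4,\dots,\Lambda\}$ there is a fraction $\zeta_L$ of denominator at
most $Q$ with $|L\alpha-\zeta_L|\le1/(4Q^2)$. Then
$|\alpha-\zeta_1|\le1/(4Q^2\Lambda)$.
\end{lemma}

\begin{proof}
We have $|\zeta_{2L}-2\zeta_L|<Q^{-2}$, whence $\zeta_{2L}=2\zeta_L$. So
$\zeta_\Lambda=\Lambda\zeta_1$.
\end{proof}

\subsection{A Weyl inequality}

We prove Proposition~\ref{prop:weyl}. We may assume that $R$ exceeds any given
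constant.

In the linear case, let $c_0$ be the coefficient of $x_{i_0}$ in $F$. Since
$\alpha\notin\MM(R^{d+3})$, we have $\|c_0g\alpha\|\ge gR^{d+3}\PP^{-\dd}$. Sum
over $x_{i_0}$ in each class modulo $g$, recalling that $T_{i_0}=\PP^{\dd}$.
Lemma~\ref{lem:linear}, with $\eta=gR\PP^{-\dd}$, gives
$S(\alpha)\ll TR^{-\lambda}$, which suffices as $\lambda\ge\kappa$. From now on
we are not in the linear case.

\subsubsection{Freezing the small variables}

Put $M=\{j\mid P_j\ge R\}$ and $d_M=\sum_{j\in M}d_j$. Choose $j_0\in M$ with
$d_{j_0}>0$ and $P_{j_0}=P_*$. Let $\bt$ and $k_0$ be the data defining
$W_{M,j_0}$, and put $G=F_{M,\bt}$.

We fix $\yy=\xx_{I_M}$, with $y_i\ll T_i$, and we also keep $\xx_E=\bb$. The
remaining variables have $T_i\ge R$; let $T'$ be the product of these $T_i$. It
suffices to bound the sum over the remaining variables by $O(T'R^{-\kappa})$. We
may assume $(U_0)_{\yy}\ne\emptyset$. By Lemmas~\ref{lem:open} and
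\ref{lem:count}, dropping the condition $\xx\in U_0$ then costs
$O(T'R^{3-\lambda})$. This is acceptable, since $\lambda-3\ge\kappa$.

\subsubsection{The shifts}

Take \emph{slots} $s=1,\dots,\ell$, each with a \emph{type} $(j_s,k_s)$, so that
there are exactly $t_{j,k}$ slots of type $(j,k)$ and the last slot has type
$(j_0,k_0)$. Since $G\ne0$,
\begin{equation}\label{eq:slots}
\sum_{s\,:\,j_s=j}k_s=d_j\quad(j\in M),\qquad\text{and in particular }\ell\le d_M .
\end{equation}
Attach to the slot $s$ a vector of variables $\uu^s=(u^s_i)_{i\in J(j_s,k_s)}$.
Put $\phi_i=0$ for $i\in I_M\cup E$, and otherwise
\[
\phi_i(\uu^1,\dots,\uu^\ell)=\prod_{j\in M,\ a_{i,j}>0}\
\Big(\sum_{s\text{ of type }(j,a_{i,j})}u^s_i\Big),
\]
an empty sum being $0$. We claim that, whenever $\xx_{I_M}=\yy$,
\begin{equation}\label{eq:multilinear}
F(\xx+\phi(\uu))=\Phi(\uu^1,\dots,\uu^\ell)
+(\text{monomials each missing some }\uu^s),
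\end{equation}
where $\Phi$ is the part of $G(\yy,\phi(\uu))$ that is linear in every $\uu^s$.
Here $(\yy,\phi)$ is the vector with coordinates $y_i$ in $I_M$ and $\phi_i$
elsewhere.

To see this, grade by $\NN^M$. Give $x_i$ the weight $(a_{i,j})_{j\in M}$, and
give $u^s_i$ the weight $k_s$ in position $j_s$ and $0$ elsewhere. Then
$x_i+\phi_i$ is homogeneous of the same weight as $x_i$, so $F(\xx+\phi)$ has
weight $(d_j)_{j\in M}$. By \eqref{eq:slots}, one variable from each slot already
uses up this weight. A monomial involving every slot is therefore linear in each
of them and contains no $x_i$ with $i\notin I_M$, so it comes from
$F(\yy,\phi)$. Finally, $F_{M,\bt'}(\yy,\phi)$ has total degree $t'_{j,k}$ in the
slots of type $(j,k)$, so only $\bt'=\bt$ contributes. This proves
\eqref{eq:multilinear}.

Write $\Phi=\sum_{i\in J(j_0,k_0)}\Phi_i(\uu^1,\dots,\uu^{\ell-1})\,u^\ell_i$. A
monomial in $\yy$ which divides a monomial of $F$ has size
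$O(\prod_{j\notin M}P_j^{d_j})=O(R^{d-d_M})$. So the $\Phi_i$ have integer
coefficients of that size, and
\begin{equation}\label{eq:size}
\Phi_i(\hh)\ll R^{d-1}\qquad\text{if all coordinates of }\hh\text{ are }O(R).
\end{equation}

\subsubsection{The dilation}

Let $\Lambda_s$ be the largest power of $2$ not exceeding $P_{j_s}^{k_s}/R$ if
$s<\ell$, and not exceeding $P_{j_0}^{k_0}/R^{2d+5}$ if $s=\ell$. All the
$\Lambda_s$ are at least $1$, and by \eqref{eq:slots} their product satisfies
\[
\Lambda\ge2^{-d}R^{-\ell-2d-4}\prod_{j\in M}P_j^{d_j}\ge2^{-d}R^{-3d-4}\PP^{\dd}.
\]
With $Q=R^{d+1}$, the conclusion of Lemma~\ref{lem:double} would put $\alpha$
within $2^dR^{d+2}\PP^{-\dd}$ of $\zeta_1$, and hence in $\MM(R^{d+3})$. So the
hypothesis of that lemma fails for some power of two $L\le\Lambda$, and then
\begin{equation}\label{eq:dioph}
\|qL\alpha\|>\tfrac14R^{-2d-2}\qquad\text{for all integers }0<|q|\le R^{d+1}.
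\end{equation}
Factor $L=L_1\cdots L_\ell$ into powers of two $L_s\le\Lambda_s$.

We now let the slots be independent random integer vectors. For $s<\ell$, the
coordinates of $\uu^s$ are independent and uniform in $[1,R]$. The last slot is
renamed $\vv$. Its coordinates are independent, and take the value $v$ with
probability proportional to $\gamma(v/R^{2d+4})$, where $\gamma\ge0$ is a fixed
non-zero smooth function supported in $[-1,1]$. Write
$\uu=(\uu^1,\dots,\uu^{\ell-1})$ and
\[
\tilde\phi(\uu,\vv)=\phi(L_1\uu^1,\dots,L_{\ell-1}\uu^{\ell-1},\,gL_\ell\vv).
\]
The argument in the slot $s$ has coordinates at most $P_{j_s}^{k_s}$ in absolute
value. Hence $\tilde\phi_i\ll T_i$. Moreover $\tilde\phi_i$ depends on $\vv$ only
through $v_i$. It is affine in $v_i$, with a slope which is a multiple of $g$ and
is $O(T_iR^{-2d-4})$.

Our sum is unchanged if we replace $\xx$ by $\xx+\tilde\phi$ and average over
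$\uu$ and $\vv$. Only $O(T')$ vectors $\xx$ then contribute. So it suffices to
prove, for each of them, that
\begin{equation}\label{eq:goal}
\EE_{\uu,\vv}\Psi(\uu,\vv)\ll R^{-\kappa},\qquad\text{where }
\Psi=\psi(\xx+\tilde\phi)\,e\big(\alpha F(\xx+\tilde\phi)\big).
\end{equation}

\subsubsection{Differencing}

We use the standard argument behind Gowers' box norms. Apply the Cauchy--Schwarz
inequality $\ell-1$ times, duplicating $\uu^1,\dots,\uu^{\ell-1}$ in turn. Let
$\uu_0,\uu_1$ be independent copies of $\uu$, and for
$\epsilon\in\{0,1\}^{\ell-1}$ put $\uu_\epsilon=(\uu^s_{\epsilon_s})_{s<\ell}$.
We obtain
\[
|\EE\Psi|^{2^{\ell-1}}\le\EE_{\uu_0,\uu_1}
\Big|\EE_{\vv}\prod_{\epsilon}\Psi^{(\epsilon)}(\uu_\epsilon,\vv)\Big|,
\]
where $\Psi^{(\epsilon)}$ is $\Psi$ or $\overline\Psi$ according as
$\sum\epsilon_s$ is even or odd. In this product, the monomials of
\eqref{eq:multilinear} which miss a slot $s<\ell$ cancel. Those which miss the
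last slot do not depend on $\vv$, and neither do the factors
$f(\xx+\tilde\phi)$. With $\hh=\uu_0-\uu_1$, the inner absolute value is thus at
most
\[
\Big|\EE_{\vv}\;e\Big(gL\alpha\sum_i\Phi_i(\hh)v_i\Big)
\prod_\epsilon w\big(\PP^{-1}.(\xx+\tilde\phi(\uu_\epsilon,\vv))\big)\Big| .
\]
Suppose that $\Phi_i(\hh)\ne0$ for some $i$. By \eqref{eq:size}, the inequality
\eqref{eq:dioph} applies to $q=g\Phi_i(\hh)$. The product of the factors $w$ and
of $\gamma(v_i/R^{2d+4})$ has $\lambda$-th derivative $O(R^{-(2d+3)\lambda})$ in
$v_i$. By Lemma~\ref{lem:linear}, the average over $v_i$ is $O(R^{-\lambda})$.
Consequently
\begin{equation}\label{eq:prob}
|\EE\Psi|^{2^{\ell-1}}\ll R^{-\lambda}
+\operatorname{Prob}\big(\Phi_i(\hh)=0\text{ for all }i\big).
\end{equation}

\subsubsection{Restriction to the diagonal}

Let $\mathcal Z$ be the common zero set of the $\Phi_i$ in the complex space of
all $\ell$ slots. It is a cylinder in the direction of the last slot. We claim
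that
\begin{equation}\label{eq:codim}
\codim\mathcal Z\ge\lambda-3 .
\end{equation}
Let $\mathcal D$ be the subspace on which all slots of type $(j,k)$ carry the
same vector $\zz^{j,k}$. Let $\mathcal A$ be the set of $i$ with $\phi_i\ne0$.
Define $\mu:\mathcal D\to\CC^{\mathcal A}$ by
\[
\mu_i(\zz)=\prod_{j\in M,\ a_{i,j}>0}z_i^{j,a_{i,j}}\qquad(i\in\mathcal A),
\]
and put $\mu_i=0$ for the other $i\notin I_M$. The polynomial
$\Gamma(\zz)=G(\yy,\mu(\zz))$ is homogeneous of degree $t_{j,k}$ in $\zz^{j,k}$.
Substituting for each $\zz^{j,k}$ the sum of the slots of type $(j,k)$ turns
$\Gamma$ into $G(\yy,\phi)$. So $\Phi$ is the polarisation of $\Gamma$, and on
$\mathcal D$ each $\Phi_i$ is a non-zero constant times
$\partial\Gamma/\partial z_i^{j_0,k_0}$. For every $i\in J(j_0,k_0)$ the chain
rule gives
\[
z_i^{j_0,k_0}\frac{\partial\Gamma}{\partial z_i^{j_0,k_0}}(\zz)
=\Big(x_i\frac{\partial G}{\partial x_i}\Big)(\yy,\mu(\zz)),
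\]
both sides being zero if $i\notin\mathcal A$. Therefore $\mu$ maps
$\mathcal Z\cap\mathcal D$ into $W'=(W_{M,j_0})_{\yy}\cap\CC^{\mathcal A}$.

By Lemma~\ref{lem:open}, $(W_{M,j_0})_{\yy}$ has codimension at least $\lambda$.
If $i\notin I_M\cup E\cup\mathcal A$, then $i$ lies in some $J(j,k)$ with
$j\in M$ and $t_{j,k}=0$. So $x_i$ does not occur in $G$, and
$(W_{M,j_0})_{\yy}$ is a cylinder in the direction of $x_i$. As $\Card E\le3$, it
follows that $W'$ has codimension at least $\lambda-3$ in $\CC^{\mathcal A}$. The
components of $\mu$ are non-constant monomials in disjoint sets of variables, so
all fibres of $\mu$ have dimension $\dim\mathcal D-\Card\mathcal A$. Hence
$\mathcal Z\cap\mathcal D$ has codimension at least $\lambda-3$ in $\mathcal D$.
Every component of $\mathcal Z$ is a cone, and so meets $\mathcal D$. The affine
dimension theorem now gives \eqref{eq:codim}.

For fixed $\uu_1$, the vector $\hh$ is uniform on the integer points of a cube of
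side about $R$. By Lemma~\ref{lem:count}, the right side of \eqref{eq:prob} is
$O(R^{3-\lambda})$. (If $\ell=1$, the $\Phi_i$ are constants, and
\eqref{eq:codim} says that one of them is non-zero.) Since $\ell\le d$ and
$(\lambda-3)/2^{d-1}\ge\kappa$, we obtain \eqref{eq:goal}. This proves
Proposition~\ref{prop:weyl}.\qed

\section{Second step}

We now apply the circle method to
\[
\mathcal N(f,w;\PP)=\sum_{\xx\in U_0\cap\ZZ^N,\ F(\xx)=0}f(\xx)\,w(\PP^{-1}.\xx).
\]
Let $S_f(a/q)$ be the mean value of the periodic function $f(\xx)e(aF(\xx)/q)$ on
$\ZZ^N$, and put
\[
\mathcal I_w(\beta)=\int_{\RR^N}w(\uu)e(\beta F(\uu))\,d\uu,\quad
\SG(f)=\sum_{a/q\in\QQ/\ZZ}S_f(a/q),\quad
\JG(w)=\int_\RR\mathcal I_w(\beta)\,d\beta .
\]

\begin{prop}\label{prop:asymp}
Let $(f,w)$ be $R$-admissible, with $R\ge2$. Then $\SG(f)$ and $\JG(w)$ converge
absolutely. If $P_{\min}\ge R^{7(d+3)}$, then
\[
\mathcal N(f,w;\PP)=\PP^{\mm}\big(\SG(f)\JG(w)+O(R^{-1})\big).
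\]
\end{prop}

\subsection{The minor arcs}

\begin{lemma}\label{lem:minor}
If $(f,w)$ is $R$-admissible and $R^{2d+5}\le P_*$, then
\[
\int_{\alpha\notin\MM(R^{d+3})}|S(\alpha)|\,d\alpha\ll T\PP^{-\dd}R^{-1}.
\]
\end{lemma}

\begin{proof}
Put $R_1=P_*^{1/(2d+5)}$. For each $R'=2^kR\le R_1$ the pair is
$R'$-admissible. By Proposition~\ref{prop:weyl}, the set
$\MM((2R')^{d+3})\setminus\MM(R'^{\,d+3})$ contributes
$O(T\PP^{-\dd}R'^{\,3d+9-\kappa})$, and $\kappa\ge3d+10$. The remaining $\alpha$
lie outside $\MM(R_1^{d+3})$ and contribute $O(TR_1^{-\kappa})$. As
$\kappa\ge d(2d+5)+1$, this is $O(TP_*^{-d}R^{-1})$, and $P_*^d\ge\PP^{\dd}$.
\end{proof}

For $z\ge1$, call $\xx\in\ZZ^N$ \emph{$z$-exceptional} if $x_i=0$ for some
$i\ne i_0$, or if some prime $p>z$ divides all the $x_i$ in some primitive
collection.

\begin{cor}\label{cor:upper}
For every $\PP$, the equation $F(\xx)=0$ has $O(\PP^{\mm})$ solutions in
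$U_0\cap\ZZ^N$ with $|x_i|\le cT_i$ for all $i$. The number of those which are
$z$-exceptional is $O(\PP^{\mm}(z^{-2}+P_{\min}^{-1}))$.
\end{cor}

\begin{proof}
Take $f=1$ and a fixed $w$ equal to $1$ on $[-c,c]^N$. This pair is
$R$-admissible for a constant $R$. Use Lemma~\ref{lem:minor} outside
$\MM(R^{d+3})$ and the trivial bound inside. The number of solutions with
$\xx_E=\bb$ is then
\[
O(T\PP^{-\dd})=O\Big(\PP^{\mm}\prod_{i\in E}T_i^{-1}\Big).
\]
(If $P_*<R^{2d+5}$, then $\PP^{\dd}\ll1$ and this is trivial.) The choice
$E=\emptyset$ gives the first assertion, and $E=\{i\}$ deals with $x_i=0$. In
each primitive collection choose a set $E$ of three indices different from $i_0$.
There are $O(p^{-3}\prod_{i\in E}T_i)$ vectors $\bb$ in the range whose
coordinates are non-zero multiples of $p$. It remains to sum over $p>z$.
\end{proof}

\subsection{The major arcs}

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
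Take $E=\emptyset$. Let $Q\ge R$ and $P_{\min}\ge Q^7$, so that the arcs of
$\MM(Q)$ are disjoint. For $q\le Q$ and $|\beta|\le Q$ we have
\begin{equation}\label{eq:major}
S\Big(\frac aq+\beta\PP^{-\dd}\Big)
=\PP^{\nn}\big(S_f(a/q)\,\mathcal I_w(\beta)+O(Q^3/P_{\min})\big).
\end{equation}
Indeed, dropping the condition $\xx\in U_0$ costs $O(\PP^{\nn}/P_{\min})$, by
Lemma~\ref{lem:count}. Each class modulo $gq$ then gives a Riemann sum, of mesh
at most $Q^2/P_{\min}$, for the function $w(\uu)e(\beta F(\uu))$, whose gradient
is $O(Q)$.

Integrating \eqref{eq:major} with $Q=R^{d+3}$ and using Lemma~\ref{lem:minor}, we
get
\[
\PP^{-\mm}\mathcal N(f,w;\PP)
=\sum_{a/q,\ q\le Q}\int_{|\beta|\le Q}S_f(a/q)\,\mathcal I_w(\beta)\,d\beta+O(R^{-1}).
\]
To complete the sum and the integral, fix $Q'>Q$ and apply \eqref{eq:major} on
$\MM(Q')\setminus\MM(Q)$. Keep $f$, $w$ and $R$ fixed, and let $P_{\min}$ tend to
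infinity. Lemma~\ref{lem:minor} yields
\[
\sum_{a/q}\int_{Q<\max(q,|\beta|)\le Q'}|S_f(a/q)\,\mathcal I_w(\beta)|\,d\beta\ll R^{-1},
\]
uniformly in $Q'$. Taking $f=1$, or a fixed $w\ne0$, shows that the integral and
the series converge absolutely on their own. Letting $Q'\to\infty$ finishes the
proof.
\end{proof}

\section{Third step}

We pass to primitive vectors and to the height. Since $Y$ is smooth, $dF$ does
not vanish on $Y_0$, and by Euler's identity it does not vanish anywhere on
$X_0$. The Leray form $d\xx/dF$ thus defines a measure $\omega_{L,\nu}$ on
$Y_0(\QQ_\nu)$ for each place $\nu$. Put
\[
\sigma_p=\omega_{L,p}(Y_0(\ZZ_p))
=\lim_{k\to\infty}p^k\Vol\{\xx\in X_0(\ZZ_p):p^k\mid F(\xx)\}.
\]
The element $\exp(\bs)\in\RR_{>0}^r$ multiplies $\omega_{L,\infty}$ by
$\exp\langle\mm,\bs\rangle$. By \eqref{eq:multi} and the uniqueness of Haar
measure, there is therefore a constant $\sigma_\infty\ge0$ with
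\begin{equation}\label{eq:push}
(\log\HH)_*\,\omega_{L,\infty}=\sigma_\infty\exp\langle\mm,\bs\rangle\,d\bs .
\end{equation}

\begin{prop}\label{prop:cube}
The limit $\SG=\lim_{z\to\infty}\prod_{p\le z}\sigma_p$ exists. Let $\bl\in\NN^r$
and let $\Omega$ be a convex subset of $\bl+[0,1]^r$. The number of primitive
$\xx\in U$ with $F(\xx)=0$ and $\log\HH(\xx)\in\Omega$ is
\[
\SG\sigma_\infty\int_\Omega\exp\langle\mm,\bs\rangle\,d\bs
+O\Big(\frac{\exp\langle\mm,\bl\rangle}{(1+\min_jl_j)^2}\Big).
\]
\end{prop}

\subsection{The local densities}

Let $w$ be supported in $\mathcal K_0$. Then $\mathcal I_w$ is the Fourier
transform of the smooth density of $F_*(w\,d\uu)$, and Fourier inversion gives
\begin{equation}\label{eq:J}
\JG(w)=\int_{Y_0(\RR)}w\,\omega_{L,\infty}.
\end{equation}

Let $f_z$ be the indicator function of the $\xx$ which lie in $X_0(\ZZ_p)$ for
all $p\le z$. It is periodic modulo $\prod_{p\le z}p\le4^z$. Let
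$\tau_p\ge\sigma_p$ be defined by the same limit as $\sigma_p$, with $\ZZ_p^N$ in
place of $X_0(\ZZ_p)$. As usual, the Chinese remainder theorem and the absolute
convergence of the singular series give
\[
\SG(1)=\prod_p\tau_p,\qquad\sum_p|\tau_p-1|<\infty,\qquad
\SG(f_z)=\prod_{p\le z}\sigma_p\prod_{p>z}\tau_p .
\]
So $\SG(f_z)$ decreases to a limit, and this limit is $\SG$. Moreover,
\begin{equation}\label{eq:tail}
\sigma_\infty\big(\SG(f_z)-\SG\big)\ll z^{-2}.
\end{equation}
To prove this we may assume $\sigma_\infty>0$. Fix $w$ supported in
$\mathcal K_0$ with $\JG(w)>0$. For $z'>z$, the function $f_z-f_{z'}$ is
supported on $z$-exceptional vectors. Corollary~\ref{cor:upper} gives
\[
\mathcal N(f_z,w;\PP)-\mathcal N(f_{z'},w;\PP)\ll\PP^{\mm}(z^{-2}+P_{\min}^{-1}).
\]
Divide by $\PP^{\mm}$ and let $P_{\min}\to\infty$, using
Proposition~\ref{prop:asymp}. Then let $z'\to\infty$.

\subsection{Proof of Proposition~\ref{prop:cube}}

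Put $\PP=\exp(\bl)$, and define $R$ and $z$ by $R^{7(d+3)}=P_{\min}$ and $4^z=R$.
Thus $z$ is a constant multiple of $\min_jl_j$. If $z$ is bounded, the result
follows from Corollary~\ref{cor:upper}, so let $z$ be large.

The condition $\log\HH(\xx)\in\Omega$ says that $\PP^{-1}.\xx$ lies in
$\mathcal K=(\log\HH)^{-1}(\Omega-\bl)$. Mollifying the indicator functions of
the outer and inner $z^{-2}$-neighbourhoods of $\mathcal K$ at scale $z^{-2}$, we
obtain smooth functions
\[
0\le w_-\le1_{\mathcal K}\le w_+\le1 .
\]
They are supported in $\mathcal K_0$, and their derivatives of order $k\le\lambda$
are $O(z^{2k})$. So the pairs $(f_z,w_\pm)$ are $R$-admissible. As $\log\HH$ is
Lipschitz on $\mathcal K_0$, the functions $w_\pm$ differ only where $\log\HH$ is
within $O(z^{-2})$ of the boundary of $\Omega-\bl$. By convexity, this
neighbourhood of the boundary has volume $O(z^{-2})$. Hence \eqref{eq:push} and
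\eqref{eq:J} give
\[
\JG(w_\pm)=\sigma_\infty\int_{\Omega-\bl}\exp\langle\mm,\bs\rangle\,d\bs+O(z^{-2}).
\]
By Proposition~\ref{prop:asymp} and \eqref{eq:tail}, the number of solutions
$\xx\in U_0\cap\ZZ^N$ with $f_z(\xx)=1$ and $\PP^{-1}.\xx\in\mathcal K$ is
\[
\SG\sigma_\infty\int_\Omega\exp\langle\mm,\bs\rangle\,d\bs+O(\PP^{\mm}z^{-2}).
\]
Such a solution is a primitive vector of $U$ exactly when it is not
$z$-exceptional. By Corollary~\ref{cor:upper}, there are $O(\PP^{\mm}z^{-2})$
exceptional ones.\qed

\subsection{Summation over the heights}

An integer vector of $U$ has $x_{n+1},\dots,x_{n+r}\ne0$, so $\log\HH(\xx)$ has
non-negative coordinates by \eqref{eq:multi}. In view of \eqref{eq:height},
$2^r\mathcal N_V(B)$ counts the primitive solutions in $U$ for which
$\log\HH(\xx)$ lies in the simplex
\[
\Sigma=\{\bs\in\RR_{\ge0}^r\mid\langle\mm,\bs\rangle\le\log B\}.
\]
Apply Proposition~\ref{prop:cube} to each set $\Sigma\cap(\bl+[0,1)^r)$. The total
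error is
\[
\ll\sum_{j=1}^r\ \sum_{\bl\in\Sigma\cap\NN^r}
\frac{\exp\langle\mm,\bl\rangle}{(1+l_j)^2}\ll B(\log B)^{r-2}.
\]
Indeed, for a given $j$, the sum over one coordinate other than $l_j$ is geometric
and is $O(B)$. The sum over $l_j$ converges, and each of the $r-2$ other
coordinates takes $O(\log B)$ values. Finally,
\[
\int_\Sigma\exp\langle\mm,\bs\rangle\,d\bs
=\frac1{m_1\cdots m_r}\int_0^{\log B}\frac{t^{r-1}\exp(t)}{(r-1)!}\,dt .
\]
We conclude that
\begin{equation}\label{eq:final}
\mathcal N_V(B)=\frac{\SG\,\sigma_\infty}{2^r(r-1)!\,m_1\cdots m_r}\,B(\log B)^{r-1}
+O\big(B(\log B)^{r-2}\big).
\end{equation}

\section{Conclusion and interpretation of the constants}

It remains to compare \eqref{eq:final} with Peyre's prediction \cite{Pe1}.

\subsection{The Picard group}

\begin{lemma}\label{lem:pic}
The variety $\overline Y=Y_{\overline\QQ}$ is irreducible. Restriction identifies
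$\Pic(\overline Y)$ with $\Pic(X)=\ZZ^r$, and the effective cone of $\overline Y$
is $\RR_{\ge0}^r$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\overline\QQ[\xx]/(F)$. The open subset $\overline Y_0$ of
$\Spec\mathcal R$ is smooth. Its complement has codimension at least $4$, because
primitive collections have at least $5$ elements. Thus the hypersurface
$\Spec\mathcal R$ is normal. It is connected, being a cone for the positive
weights $\sum_ja_{i,j}$, and so it is irreducible. By a theorem of Grothendieck
\cite[XI, 3.14]{SGA}, a local complete intersection ring that is factorial in
codimension at most $3$ is factorial. This applies to the local ring of
$\mathcal R$ at the origin. A normal positively graded domain over a field has the
same class group as its local ring at the vertex \cite[Corollary 10.3]{Fo}, so
$\mathcal R$ is factorial.

It follows that $\Pic(\overline Y_0)=0$ and
$\mathcal O(\overline Y_0)=\mathcal R$, whose units are constant. The torsor
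$\overline Y_0\to\overline Y$ gives an exact sequence \cite[\S2.1]{CS}
\[
\mathcal O(\overline Y_0)^\times/\overline\QQ^\times\longrightarrow\ZZ^r
\longrightarrow\Pic(\overline Y)\longrightarrow\Pic(\overline Y_0),
\]
whence $\Pic(\overline Y)=\ZZ^r$. The sections of class $\bb$ are the elements of
$\mathcal R$ of degree $\bb$. All degrees lie in $\NN^r$, and the $x_{n+j}$ are
non-zero in $\mathcal R$. This determines the effective cone.
\end{proof}

In particular $V\cap Y$ is dense in $Y$: the complement of $U_0$ has codimension
at least $2$, and $F$ divides no $x_i$ with $i\ne i_0$.

\subsection{The singular series and the singular integral}

Let $\omega_\nu$ be the Tamagawa measure on $Y(\QQ_\nu)$ attached to the norms of
\S\ref{sec:heights}.

\begin{lemma}\label{lem:tamagawa}
We have $\sigma_p=(1-1/p)^r\,\omega_p(Y(\QQ_p))$ and
$\sigma_\infty=2^r\,\omega_\infty(Y(\RR))$.
\end{lemma}

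\begin{proof}
On the chart $A_\sigma$, adjunction identifies the dual of the Leray form of
$F|_{A_\sigma}$, up to sign, with the section of class $\mm$ which equals $1$ on
$A_\sigma$. This section has norm $1$ on $C_{\sigma,\nu}$. So on
$Y\cap C_{\sigma,\nu}$, the measure $\omega_\nu$ is the Leray measure of
$F|_{A_\sigma}$. In the coordinates $\xx=\xxi.\uu$ we have
\[
d\xx=\pm\,\xxi^{\nn}\prod_j\frac{d\xi_j}{\xi_j}\,d\uu,\qquad
F(\xx)=\xxi^{\dd}F(\uu).
\]
Above $Y\cap C_{\sigma,\nu}$, therefore,
\[
\omega_{L,\nu}=|\xxi^{\mm}|_\nu\prod_j\frac{d\xi_j}{|\xi_j|_\nu}\otimes\omega_\nu,
\qquad\HH_\nu(\xx)=(|\xi_j|_\nu)_j .
\]
Partition $Y(\QQ_\nu)$ into Borel sets, each contained in one $C_{\sigma,\nu}$.
For $\nu=p$, integrate over $\xxi\in(\ZZ_p^\times)^r$. For $\nu=\infty$, put
$\xi_j=\pm\exp(s_j)$ and compare with \eqref{eq:push}.
\end{proof}

\subsection{Conclusion}

Peyre's constant is $C=\alpha(Y)\beta(Y)\tau_H(Y)$. By Lemma~\ref{lem:pic}, the
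Galois group acts trivially on $\Pic(\overline Y)=\ZZ^r$, whose $L$-function is
$\zeta(s)^r$. Hence $\beta(Y)=\Card H^1(\QQ,\Pic(\overline Y))=1$, and
\[
\alpha(Y)=\frac1{(r-1)!}\int_{\RR_{\ge0}^r}\exp(-\langle\mm,\bs\rangle)\,d\bs
=\frac1{(r-1)!\,m_1\cdots m_r}.
\]
By Lemma~\ref{lem:tamagawa},
\[
\tau_H(Y)=\omega_\infty(Y(\RR))\prod_p\Big(1-\frac1p\Big)^r\omega_p(Y(\QQ_p))
=2^{-r}\sigma_\infty\SG .
\]
The leading coefficient in \eqref{eq:final} is therefore $C$, and
Theorem~\ref{thm:main} is proved.\qed

\begin{rem}
As in \cite{M2}, we have computed $\tau_H(Y)$ on the whole adelic space. Using the
Brauer--Manin set or the closure of $Y(\QQ)$ gives the same number, because $Y$
satisfies weak approximation. Indeed, lift an adelic point to points of
$Y_0(\ZZ_p)$ and of the interior of $\mathcal K_0$. Let $f$ detect a congruence
class around finitely many of the $p$-adic lifts, and let $w$ be a bump function
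at the real lift. All local densities are positive, so $\SG(f)\JG(w)>0$, and
Proposition~\ref{prop:asymp} supplies the required rational points.
\end{rem}

\end{document}
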